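\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\core}{\operatorname{core}}

\begin{document}

\title{Nilpotent length of a soluble Lie algebra with\\ an almost regular finite group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a soluble Lie algebra of derived length $d$ and of arbitrary dimension over a field of characteristic zero. Let $G$ be any finite group of automorphisms of $L$, of order $n$, whose fixed-point subalgebra has finite dimension $m$. We prove that $L$ has a series of ideals, of length bounded in terms of $n$ alone, whose factors are nilpotent of class bounded in terms of $m$, $n$ and $d$. If $G$ is abelian and has no non-zero fixed points, then $5n-4$ factors suffice. In particular, every Lie algebra of characteristic zero with a regular automorphism of order $n$ has a series of length linear in $n$ with nilpotent factors of $n$-bounded class. This extends Higman's theorem from prime to arbitrary order. For even $n$ at least $\sqrt{n/2}-1$ factors are needed.
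\end{abstract}

\section{Introduction}

The Bergman--Isaacs theorem \cite{BI} says that an associative algebra is nilpotent of bounded index whenever the fixed points of a finite automorphism group of invertible order form a nilpotent subalgebra. Makarenko \cite{M} obtained an ``almost'' version for soluble automorphism groups, and pointed out that the corresponding results for Lie algebras require the group to be cyclic. These results are as follows. A Lie algebra with a regular (that is, fixed-point-free) automorphism of order $n$ is nilpotent of bounded class if $n$ is prime (Higman \cite{H}). It is soluble of derived length at most $2^n-2$ for every $n$ (Kreknin \cite{Kr}). If the fixed points have finite dimension, it is almost soluble (Makarenko and Khukhro \cite{MK}).

Nothing of this kind holds for non-cyclic groups. The four-group acts without fixed points on $\mathfrak{sl}_2$, and hence on the nilpotent algebras $\mathfrak{sl}_2\otimes tF[t]/(t^k)$, whose derived length is unbounded. One therefore takes the derived length as a parameter and asks how many nilpotent factors \emph{of bounded class} are needed to build the algebra. Without the restriction on the class, the question for finite soluble groups is that of the Fitting height, answered in the coprime case by Thompson \cite{T}. With the restriction, positive answers for finite groups were given by Shumyatsky and Tamarozzi \cite{ST} for a regular automorphism of order $6$, and by Shumyatsky and Sica \cite{SS} for a fixed-point-free elementary abelian $2$-group; see also \cite{OSS}. We answer the question for Lie algebras of characteristic zero and all finite groups.

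\begin{theorem}\label{th1}
Let $L$ be a soluble Lie algebra of derived length $d$ over a field of characteristic zero, acted on by a finite group $G$ of order $n$. Let $\ell\le\log_2n$ be the length of a longest chain of subgroups of $G$. If the fixed-point subalgebra $L^G$ has finite dimension $m$, then $L$ has a series of $G$-invariant ideals of length at most $2n^{8\ell}$ whose factors are nilpotent of class bounded by a function of $m$, $n$ and $d$.
\end{theorem}

The length of the series depends on neither $d$ nor $m$, and $G$ need not be soluble. The example above shows that the class must depend on $d$. By the Mal'cev correspondence the theorem also holds for torsion-free locally nilpotent groups of derived length $d$, with $m$ the Hirsch length of the fixed-point subgroup.

For regular actions of abelian groups, or equivalently for gradings, we obtain a linear bound.

\begin{theorem}\label{th2}
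Let $L=\bigoplus_{a\in\Gamma}L_a$ be a soluble Lie algebra of derived length $d$ over a field of characteristic zero, graded by an abelian group $\Gamma$ of order $n$. If $L_0=0$, then $L$ has a series of homogeneous ideals of length at most $5n-4$ whose factors are nilpotent of class bounded by a function of $n$ and $d$.
\end{theorem}

Together with Kreknin's theorem this gives the following.

\begin{corollary}
A Lie algebra of characteristic zero with a regular automorphism of order $n$ has a series of ideals of length at most $5n-4$ whose factors are nilpotent of class bounded by a function of $n$.
\end{corollary}

An example in \S3 shows that for even $n$ the length cannot be made smaller than $\sqrt{n/2}-1$. It is conjectured that the derived length itself is at most $n-1$ (see \cite{Mo}). We do not prove this, since our argument gives no useful estimate for the classes. Nor do we treat positive characteristic or finite groups.

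The proofs study common eigenvectors of ideals. By the theory of induced modules of Blattner \cite{B} and Dixmier \cite{D}, such an eigenvector produces a symmetric algebra inside the module. If the module has no fixed points, this symmetric algebra must be small in a suitable sense. To pass from eigenvectors to uniform nilpotency we work with Lie superalgebras, using the superization technique familiar from Kemer's work \cite{Ke}.

These tools are prepared in \S2. Theorem~\ref{th2} is proved in \S3 by induction on the number of non-zero components of a module. Theorem~\ref{th1} is proved in \S4 by induction on $\ell$. A quantity is called $(a,b,\dots)$-bounded if it has an upper bound depending only on $a,b,\dots$.

\section{Preliminaries}

From now on $L$ is a Lie \emph{superalgebra} of derived length at most $d$ over an algebraically closed field $F$ of characteristic zero. Subspaces are homogeneous with respect to parity, and so are elements appearing in formulae. The symmetric algebra $S(X)$ is understood in the super sense. The group $G$ acts by even automorphisms, not necessarily faithfully. An \emph{$(L,G)$-module} is an $L$-module with a compatible action of $G$, and ``invariant'' means $G$-invariant. We write $[X,g]=(g-1)X$.

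For a positive integer $c$ put
\[
K^{[0]}=K,\qquad K^{[j+1]}=\gamma_{c+1}(K^{[j]}),
\]
where $\gamma_i$ denotes the lower central series. Derived subalgebras are denoted by $K^{(i)}$. We have to show that $L^{[h]}=0$ for suitable $h$ and $c$. This assertion is unaffected by extension of scalars. The terms $K^{[j]}$ decrease as $c$ grows, so we may enlarge $c$ whenever necessary, as long as it remains bounded.

Call $L$ \emph{$k$-regular} if it has a series of invariant ideals of length $k$ such that in every factor the fixed points of $G$ are annihilated by $L$. We shall use two classes of pairs $(L,V)$, where $V$ is an $(L,G)$-module and the field may vary:
\begin{itemize}
\item[(a)] $G$ is abelian, $L^G=0$, and at most $t$ characters of $G$ occur in $V$;
\item[(b)] $L$ is $k$-regular and $V^G=0$.
\end{itemize}

\medskip
\noindent{\bf Definition.} Let $B$ be an invariant ideal of $L$. A \emph{point} of $V$ on $B$ is an even linear functional $\chi$ on $B$ such that
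\[
V_\chi=\{v\in V\mid zv=\chi(z)v\text{ for all }z\in B\}\ne0 .
\]
Let $G_\chi$ be the stabilizer of $\chi$ in $G$, and let
\[
M_\chi=\{y\in L\mid\chi([y,B])=0\}.
\]
Then $M_\chi$ is a $G_\chi$-invariant subalgebra which contains $B$ and preserves $V_\chi$.

\begin{lemma}\label{exist}
Suppose that $V\neq0$ and $[B,B]V=0$. After an extension of scalars there is an $(L,G)$-module $V'$ which has a point $\psi$ on $B$ and whose irreducible $G$-constituents are dual to constituents of $V$. If $z\in B$ acts on $V$ as a scalar $\alpha$, then $\psi(z)=-\alpha$. If a given even element $b\in B$ is not nilpotent on $V$, we can arrange that $\psi(b)\ne0$.
\end{lemma}

\begin{proof}
Let $A$ be the unital supercommutative algebra generated by $B$ in $\operatorname{End}V$. Replacing $V$ by a direct power, we may assume that some vector has zero annihilator in $A$. Choose a minimal prime $\mathfrak p$ of $A$, not containing $b$ if $b$ is given. Let $\theta$ be the natural map from $A$ to an algebraic closure $F'$ of the field of fractions of $A/\mathfrak p$. The localization $V_{\mathfrak p}$ at the even elements outside $\mathfrak p$ is non-zero.

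Let $A_1$ be a finitely generated subalgebra of $A$. The ideal $\mathfrak q=\mathfrak p\cap A_1$ of $A_1$ is finitely generated, so it acts nilpotently on $V_{\mathfrak p}$ by the minimality of $\mathfrak p$. Hence $V_{\mathfrak p}/\mathfrak qV_{\mathfrak p}$ is a non-zero vector space over the field of fractions of $A_1/\mathfrak q$, and the image of $V$ in it is non-zero. This gives a non-zero $\lambda\in\operatorname{Hom}_F(V,F')$ with $\lambda(av)=\theta(a)\lambda(v)$ for all $a\in A_1$. Take for $V'$ an ultrapower of the dual module $\operatorname{Hom}_F(V,F')$ over the directed set of all $A_1$, and put $\psi=-\theta|_B$.
\end{proof}

The next lemma is a version of a known fact \cite{B,D}.

\begin{lemma}\label{ind}
Let $\chi$ be a point of $V$. As a $G$-module, the $(L,G)$-submodule generated by $V_\chi$ is isomorphic to
\[
\operatorname{Ind}_{G_\chi}^G\bigl(S(L/M_\chi)\otimes V_\chi\bigr).
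\]
\end{lemma}

\begin{proof}
Filter $U(L)V_\chi$ by the standard filtration of $U(L)$. There is a $G_\chi$-equivariant surjection from $S(L/M_\chi)\otimes V_\chi$ onto the associated graded space. For $z\in B$ the operator $z-\chi(z)$ lowers the filtration and induces contraction with the functional $y\mapsto\chi([z,y])$. These functionals separate the elements of $L/M_\chi$. In characteristic zero no non-zero element of positive degree is killed by all these contractions, so the surjection is injective by induction on the degree. Finally, the $G$-translates of $U(L)V_\chi$ corresponding to different cosets of $G_\chi$ lie in different generalized eigenspaces of $B$. Their sum is therefore direct.
\end{proof}

Now let $E$ be an invariant ideal, and let $\chi$ be a point of $V$ on $B=[E,E]$ such that $E\subseteq M_\chi$. The form
\[
\omega(x,y)=\chi([x,y])
\]
on $E$ is invariant under $M_\chi$ and $G_\chi$. Its radical $R$ contains $B$. Choose a maximal $G_\chi$-invariant isotropic subspace $X$ of $E$, so that $R\subseteq X\subseteq X^\perp$.

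\begin{lemma}\label{heis}
In this notation the following hold.
\begin{enumerate}
\item[1)] The $G_\chi$-module $X/R$ embeds in the dual of $E/X^\perp$.
\item[2)] $\dim X^\perp/X\le2n$.
\item[3)] After an extension of scalars, some $(E,G_\chi)$-module, whose $G_\chi$-constituents are dual to constituents of $V_\chi$, has a point $\psi$ on $X$ with $M_\psi=X^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1) is clear. An irreducible $G_\chi$-module has at most one invariant bilinear form up to a scalar. Hence the sum of two copies of it of the same parity contains an isotropic copy, found by solving one homogeneous quadratic equation. By the maximality of $X$, the even and odd parts of $X^\perp/X$ are multiplicity-free. This gives 2). Since $X$ is an ideal of $E$ and $[X,X]V_\chi=0$, Lemma~\ref{exist} applies to $V_\chi$. The resulting point equals $-\chi$ on $B$, which gives 3).
\end{proof}

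\begin{lemma}\label{zero}
Fix one of the classes {\rm(a)}, {\rm(b)}, and let $(L,V)$ belong to it. Let $C$ be an invariant ideal of $L$ which lies in $M_\psi$ for every point $\psi$ of every module in this class, over any extension field. If $E\subseteq[C,C]$ and $[C,E]\subseteq R$, then $\chi=0$.
\end{lemma}

\begin{proof}
Put $Z=[C,E]$. The invariant ideal $[Z,E]$ lies in $\ker\chi$, so it annihilates the submodule $V_1$ generated by $V_\chi$. Thus $[Z,Z]V_1=0$. Also
\[
B\subseteq[[C,C],E]\subseteq[C,Z].
\]
If $\chi(b)\ne0$ for an even $b\in B$, then $b$ is not nilpotent on $V_1$. Lemma~\ref{exist} gives a point $\psi$ on $Z$ with $\psi(b)\neq0$. But $\psi([C,Z])=0$ by hypothesis.
\end{proof}

The following lemma is the reason for working with superalgebras.

\begin{lemma}\label{unif}
Fix $G$, $d$, one of the classes {\rm(a)}, {\rm(b)}, and integers $c,j$. Suppose that for every pair $(L,V)$ in the class and every $i\ge1$, each point of $V$ on $(L^{[j]})^{(i)}$ is zero. Then, after $c$ is enlarged, $L^{[j+2]}V=0$ for all pairs in the class.
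\end{lemma}

\begin{proof}
In case (a) we may fix the set of characters allowed in $V$. Fix $i\geq 1$. The ideal $B=(L^{[j]})^{(i)}$ is spanned by the values of a multilinear Lie monomial $w(x_1,\dots,x_q)$. The pairs in the class with $[B,B]V=0$ form a variety with operators from $G$, defined over $\overline{\mathbb Q}$. This variety is closed under tensoring with a Grassmann algebra and under taking Grassmann envelopes.

By Lemma~\ref{exist} and the hypothesis, in any pair of this variety the even elements of $B$ act nilpotently. The odd elements have square zero. Applying this to a free pair, we obtain a number $\mu$ such that
\begin{equation}\label{nil}
w(x_1,\dots,x_q)^\mu V=0
\end{equation}
identically, for each of the $2^q$ assignments of parities.

Consider the free pair on even generators $x_{ab}$ ($1\le a\le N$, $1\le b\le q$) and a module generator $v$. Put
\[
P=w(x_{11},\dots,x_{1q})\cdots w(x_{N1},\dots,x_{Nq})v .
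\]
We claim that $P=0$ if $N$ is large. Suppose not. A Young diagram with more than $\nu^2$ boxes has a row or a column of length at least $\nu$. So for $N>\nu^2$ the symmetrizer and antisymmetrizer of $S_\nu$ generate $\mathbb QS_N$ as a two-sided ideal. Consequently every non-zero vector of an $S_N$-module survives symmetrization or antisymmetrization over some subset of size $\nu$.

Apply this to the variables $x_{a1}$, obtaining a set $I_1$ of indices $a$. Then apply it to the variables $x_{a2}$ with $a\in I_1$, and so on. For large $N$ we get sets $I_1\supseteq\dots\supseteq I_q$ with $|I_q|=\mu$ and
\[
e_q\cdots e_1P\ne0,
\]
where $e_b$ symmetrizes or antisymmetrizes the $x_{ab}$ with $a\in I_b$.

In $P$ replace each $x_{ab}$, $a\in I_b$, by $\sum_{a\in I_b}x_{ab}$ if $e_b$ is a symmetrizer. Otherwise replace it by $\sum_{a\in I_b}\theta_{ab}x_{ab}$, where the $\theta_{ab}$ are Grassmann generators. The result is a product of supercommuting elements of $B$, at least $\mu$ of which are equal, applied to $v$. It is zero by (\ref{nil}). But its multilinear part is $\pm\bigl(\prod\theta_{ab}\bigr)e_q\cdots e_1P$. This contradiction proves the claim. Passing to Grassmann envelopes, we get $B^NV=0$ throughout the variety.

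Now let $(L,V)$ be any pair in the class and put $W=L^{[j]}$. If $W^{(i+1)}$ acts nilpotently with bounded index, then so does $W^{(i)}$: apply the above to the factors of the series $(W^{(i+1)})^aV$. Since $W^{(d)}=0$, the ideal $[W,W]\supseteq L^{[j+1]}$ acts nilpotently with bounded index. It remains to take $c$ at least as large as this index.
\end{proof}

We shall twice use the following remark. Let $Y\mapsto Y^\natural$ be the operation of taking the sum of certain fixed homogeneous (or isotypic) components of a module. If $\dim Y^\natural\le r$, then
\begin{equation}\label{ser}
\begin{gathered}
Y\text{ has a series with at most }2r+1\text{ factors }Q,\\
\text{each of which is simple or has }Q^\natural=0.
\end{gathered}
\end{equation}
Indeed, choose a submodule $Y_1$ generated by $Y_1^\natural\neq0$, with $\dim Y_1^\natural$ minimal. The sum $Y_2$ of its proper submodules has $Y_2^\natural=0$, and $Y_1/Y_2$ is simple. Then continue with $Y/Y_1$.

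\begin{lemma}\label{fin}
Let $M$ be a soluble Lie superalgebra graded by a finite abelian group. Let $Y$ be a graded module whose components of non-zero degree have total dimension at most $r$, and let $c\ge9r^2$. Then $Y$ has a graded series with at most $2r+1$ factors, each of which is concentrated in degree zero or is annihilated by $M^{[3r+1]}$.
\end{lemma}

\begin{proof}
By (\ref{ser}) we may assume that $Y$ is graded-simple, faithful, and not concentrated in degree zero.

\emph{The module $Y$ is finite-dimensional.} We may assume that its component of degree zero is non-zero. Then $M$ has non-zero elements of non-zero degree, and they have finite rank. The ideal of elements of finite rank contains a non-zero abelian graded ideal $C$ of $M$. Take a homogeneous $0\neq x\in C$. Then $xY$ is a finite-dimensional $C$-module. If all homogeneous elements of $C$ were nilpotent on it, the vectors killed by $C$ would form a non-zero submodule of $Y$, which is impossible. So some homogeneous $z\in C$ is not nilpotent on $xY$. Since $(\operatorname{ad}z)^2=0$, the union of the kernels of the powers of $z$ is a submodule. It is proper, hence zero. Thus $z$ is injective and has finite rank.

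\emph{We have $\dim Y\le3r$.} It suffices to prove the following: if a finite-dimensional graded-simple module has at least two components, then each has at most $2/3$ of its dimension. Use induction on $\dim M$. Write $M=I\oplus Fx$, where $I$ is a graded ideal and $x$ is homogeneous, and let $W$ be a graded-simple $I$-submodule. The series $W\subset W+xW\subset\cdots$ of $Y$ has as its factors, say, $k$ copies of $W$, shifted by $0,\deg x,\dots,(k-1)\deg x$. If $W$ has at least two components, we are done by induction. Otherwise $k\ge2$ and $\deg x\neq0$, and the proportion is at most $\lceil k/2\rceil/k\le2/3$.

\emph{We have $M^{[3r+1]}=0$.} Since $c\ge\dim M$, we have $M^{[j+1]}=[M^{[j]},M^{[j+1]}]$. By Lie's theorem the even part of $M$ is triangular in some basis of $Y$. Let $\tau_j\le3r$ be the dimension of the space of diagonals of the even elements of $M^{[j]}$. If $\tau_j=\tau_{j+1}$, every such element is congruent modulo $M^{[j+1]}$ to a nilpotent operator. By Engel's theorem for superalgebras, $M^{[j]}$ then acts nilpotently on $M^{[j+1]}/[M^{[j+1]},M^{[j+1]}]$. So this quotient is zero, and $M^{[j+1]}=0$. Such an equality $\tau_j=\tau_{j+1}$ occurs for some $j\le3r$.
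\end{proof}

\section{Proof of Theorem \ref{th2}}

Regard the grading as an action of the dual group $G$ of $\Gamma$. The support $\supp V$ is the set of degrees of the non-zero components of $V$. For a space graded by a quotient of $\Gamma$ we use the same notation for the full preimage of its support in $\Gamma$. We prove by induction on $t$ that, for some $(n,d)$-bounded $c$,
\begin{equation}\label{claim}
L^{[5t]}V=0\qquad\text{whenever }L_0=0\text{ and }|\supp V|\le t<n.
\end{equation}
The theorem follows on taking $V=L$ and $t=n-1$. The case $t=0$ is trivial. Let $t\ge1$ and assume (\ref{claim}) for all smaller values.

\medskip
\noindent{\bf Modules with smaller support.} Let $|\supp V|\le t$, and let $\chi$ be a point of $V$ on a homogeneous ideal $B$. Let $H_\chi\le\Gamma$ be the annihilator of $G_\chi$. Then $M=M_\chi$ and $V_\chi$ are graded by $\Gamma/H_\chi$. Put $\Sigma=\supp S(L/M)$, a union of cosets of $H_\chi$ containing $0$. By Lemma~\ref{ind},
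\begin{equation}\label{sum}
\supp V_\chi+\Sigma\subseteq\supp V .
\end{equation}
For a subspace $J$ of $L$ let $\core J$ be the largest $\Gamma$-homogeneous ideal of $L$ contained in $J$.

\begin{lemma}\label{core}
Let $H_\chi\le H\le\Gamma$, and let $J_1\subseteq J_2$ be $\Gamma/H$-graded $M$-submodules of $L$ with $\supp(J_2/J_1)\subseteq H$. Then the support of $\core J_2/\core J_1$ has at most $|H+\Sigma|-1$ elements.
\end{lemma}

\begin{proof}
Let $x\in\core J_2\setminus\core J_1$ be homogeneous. Then $U(L)x\not\subseteq J_1$. By the Poincar\'e--Birkhoff--Witt theorem, $yx\in J_2\setminus J_1$ for some ordered monomial $y$ in a homogeneous basis of a complement to $M$. Hence $\deg x\in H-\Sigma$. Moreover $\deg x\neq0$, because $L_0=0$.
\end{proof}

Apply the lemma to $\ker\chi\subseteq B$. The induction hypothesis gives
\begin{equation}\label{stab}
L^{[5(a-1)]}\subseteq M_\chi\qquad\text{if }|\Sigma|\le a\le t .
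\end{equation}
In particular, by (\ref{sum}), $L^{[5t-5]}\subseteq M_\chi$ for every point $\chi$.

\medskip
\noindent{\bf Vanishing of points.} Let $E\subseteq L^{[5t-2]}$ be a homogeneous ideal, and suppose that $\chi$ is a non-zero point of $V$ on $B=[E,E]$. Then $E\subseteq M$, so Lemma~\ref{heis} applies and we use its notation. Since $B_0=0$, the subgroup $H_\chi$ is non-trivial.

Put $\Sigma'=\supp S(E/X^\perp)$. This set is the sum of $H_\chi$ and of one set for each vector of a homogeneous basis of $E/X^\perp$. A vector of degree $e$ contributes $\{0,e\}$ if it is odd and $\langle e\rangle$ if it is even. In particular $-\Sigma'$ is a translate of $\Sigma'$. By Lemmas~\ref{heis}(3) and~\ref{ind}, $\supp V_\chi$ contains a translate of $\Sigma'$.

By the maximality of $X$, a homogeneous element $x\in X^\perp\setminus X$ has $\omega(x,x)\ne0$. So $x$ is odd and $x^2$ is a non-zero scalar on $V_\chi$. Therefore $\supp V_\chi$ is invariant under the subgroup $H_1$ generated by $H_\chi$ and $\supp(X^\perp/X)$. By (\ref{sum}), the set
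\[
\Theta=H_1+\Sigma+\Sigma'
\]
has at most $t$ elements. Let $H\supseteq H_1$ be its stabilizer in $\Gamma$.

Let $e_1,e_2,\dots$ be the degrees of those basis vectors of $E/X^\perp$ whose degrees lie outside $H$. The set
\[
\Theta_i=H+\Sigma+\{0,e_1\}+\dots+\{0,e_i\}
\]
is a summand of $\Theta$, so it is not invariant under translation by $e_{i+1}$. Hence $|\Theta_{i+1}|\ge|\Theta_i|+|H|\ge|\Theta_i|+2$. The number $D$ of the $e_i$ is therefore finite, and
\[
|H+\Sigma|\le t-2D .
\]
Put $K=L^{[5(t-2D-1)]}$. Then $K\subseteq M$ by (\ref{stab}).

By Lemma~\ref{heis}(1), the components of $E/R$ with degrees outside $H$ have total dimension at most $2D$. Lemma~\ref{fin}, applied to the grading by $\Gamma/H$, gives a series of $M$-submodules
\[
R=J_0\subseteq J_1\subseteq\dots\subseteq J_k=E,\qquad k\le4D+1.
\]
Consider the factor $\core J_i/\core J_{i-1}$. If $J_i/J_{i-1}$ has support in $H$, this factor is annihilated by $K$, by Lemma~\ref{core} and the induction hypothesis. Otherwise $K^{[6D+1]}$ annihilates $J_i/J_{i-1}$. Then $[K^{[6D+1]},\core J_i]$ is a homogeneous ideal contained in $J_{i-1}$, so $K^{[6D+1]}$ annihilates the factor.

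It follows that $K^{[6D+2]}=L^{[5t-4D-3]}$ annihilates $E/\core R$, provided $c\geq 4D+1$. Thus $C=L^{[5t-3]}$ satisfies $[C,E]\subseteq R$ and $E\subseteq[C,C]$. Lemma~\ref{zero} gives $\chi=0$, a contradiction.

Lemma~\ref{unif} with $j=5t-2$ now proves (\ref{claim}). \qed

\medskip
\noindent{\bf Example.} Let $n$ be even and let $r\ge1$ satisfy $r(r+1)\le n/2$. We show that for every $c$ there is a finite-dimensional nilpotent complex Lie algebra $L$ with a regular automorphism of order $n$ such that $L^{[r]}\neq0$.

Take the Grassmann algebra on $\xi_1,\eta_1,\dots,\xi_r,\eta_r$. Let $\Lambda_j$ be the unital subalgebra generated by the variables with index less than $j$. Put
\[
\partial_j=\partial/\partial\xi_j,\qquad \partial_j'=\partial/\partial\eta_j,\qquad h_j=\xi_j\partial_j-\eta_j\partial_j' .
\]
The sum $S$ of the spaces $\Lambda_j\partial_j$, $\Lambda_j\partial_j'$ and $\Lambda_jh_j$ is a Lie superalgebra of derivations. If $h_j\in S^{[j-1]}$, then $\partial_j\in S^{[j]}$, because $[h_j,\partial_j]=-\partial_j$. For $j<r$ it follows that $h_{j+1}=[\partial_j,\xi_jh_{j+1}]\in S^{[j]}$. So $S^{[r]}\ne0$ for every $c$.

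Give $\xi_j$ and $\eta_j$ degree $r+1-j$. All degrees in $S$ then have absolute value less than $n/2$, and the component of degree zero is spanned by the $h_j$. Let $\sigma$ interchange $\xi_j$ and $\eta_j$ for all $j$, and let $\zeta$ be a primitive $n$th root of unity. Define $\varphi$ to be $\zeta^e\sigma$ in degree $e$. The fixed points of $\varphi^2$ have degree zero, and $\varphi(h_j)=-h_j$. So $\varphi$ is regular, of order $n$.

Finally put $L=S_{\bar0}\otimes A_{\bar0}+S_{\bar1}\otimes A_{\bar1}$, where $A$ is the augmentation ideal of a Grassmann algebra with a large finite number of generators. Since $S^{[r]}$ is spanned by the values of a multilinear monomial, $L^{[r]}\ne0$.

\section{Proof of the main result}

We first prove, by induction on $\ell$, the following statement about superalgebras.

\medskip
\noindent$(*)$ \emph{There is an $h=h(G)<2n^{8\ell}$ such that $L^{[h]}=0$ for every $k$-regular $L$ of derived length at most $d$, for some $(k,n,d)$-bounded $c$.}
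\medskip

If $G=1$, then $L$ is nilpotent of class at most $k$, and $h=1$. Let $G\ne1$. For every subgroup $T\neq1$ the group $N_G(T)/T$ has smaller $\ell$. Let $h_0\ge1$ be the largest of the corresponding numbers $h$, so that $h_0+1\le2n^{8(\ell-1)}$. Put
\[
\eta=1+\ell(h_0+1),\qquad s=\eta+12n^2+2,\qquad a=\eta+s+1,\qquad u=(n^2+1)a .
\]
Until $(*)$ is proved, $L$ is $k$-regular and $c$ is a sufficiently large bounded number. Invariant subalgebras and quotients of $L$ are again $k$-regular.

\begin{lemma}\label{quot}
Let $1\ne T\le G$, and let $I_T$ be the ideal generated by all $[L,g]$ with $g\in T$. Then $L^{[\eta]}\subseteq I_T$.
\end{lemma}

\begin{proof}
Let $e$ be the length of a longest chain of subgroups from $T$ to $G$. We show by induction on $e$ that $L^{[1+e(h_0+1)]}\subseteq I_T$. If $T=G$, then $L/I_G$ is $k$-regular with trivial action, so it is nilpotent of class at most $k$.

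Let $e>0$ and put $P=L^{[1+(e-1)(h_0+1)]}$. For every conjugate $T'\ne T$ of $T$ we have
\[
P\subseteq I_{\langle T,T'\rangle}=I_T+I_{T'} .
\]
Let $J$ be the intersection of these ideals $I_{T'}$, with $J=L$ if $T$ is normal. Then $P^{[1]}\subseteq\gamma_n(P)\subseteq I_T+J$. So it suffices to show that $\bar J=(J+I_T)/I_T$ is $k$-regular for the action of $N_G(T)/T$, since then $\bar J^{[h_0]}=0$.

Let $L=Q_0\supseteq\dots\supseteq Q_k=0$ be the given series of $L$, and let $\bar J_i$ be the image of $J\cap Q_i$. A fixed element of $\bar J_i/\bar J_{i+1}$ lifts to an element $x\in J\cap Q_i$ fixed by $N_G(T)$. Let $z$ be the sum of the translates of $x$ over the cosets of $N_G(T)$. Then $z\in Q_i$ is fixed by $G$. Also $z\equiv x\pmod{I_T}$, because all the other translates of $J$ lie in $I_T$. For $y\in J$ we get
\[
[x,y]\equiv[z,y]\pmod{I_T},\qquad [z,y]\in J\cap Q_{i+1},
\]
as required.
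\end{proof}

\begin{lemma}\label{kill}
Let $K$ be an invariant ideal of $L$, and let $1\neq g\in G$. If $Y$ is a $(K,\langle g\rangle)$-module with $\dim[Y,g]\le4n^2$, then $K^{[s]}Y=0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fin} to the grading by the eigenvalues of $g$. A factor on which $g$ acts trivially is annihilated by $[K,g]$, and hence by $K^{[\eta]}$, by Lemma~\ref{quot} applied to $K$. The other factors are annihilated by $K^{[12n^2+1]}$. So $K^{[s-1]}$ acts nilpotently with index at most $8n^2+1$.
\end{proof}

The next lemma holds for any Lie superalgebra and any group of order at most $n$.

\begin{lemma}\label{few}
If $\psi$ is a point of a module $V$ with $V^G=0$, then $\dim[L/M_\psi,g]\le n^2$ for some $1\ne g\in G_\psi$.
\end{lemma}

\begin{proof}
Decompose $L/M_\psi$ into irreducible $G_\psi$-modules. For distinct summands $Y_1,\dots,Y_j$ the module
\[
V_\psi\otimes(F\oplus Y_1)\otimes\dots\otimes(F\oplus Y_j)
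\]
has no $G_\psi$-fixed points, by Lemma~\ref{ind}. Adjoin summands one at a time for as long as this can enlarge the set of irreducible constituents. The process stops with $j<n$. The set of constituents is then closed under tensoring with each remaining summand.

If $G_\psi$ acted faithfully on the sum of the remaining summands, every irreducible module would occur in a tensor power of this sum, by Burnside's theorem. Our set would then contain the trivial module, which is impossible. So some $g\neq1$ acts trivially on all the summands other than $Y_1,\dots,Y_j$.
\end{proof}

\begin{lemma}\label{deep}
If $\chi$ is a point of a module $V$ with $V^G=0$, then $L^{[u]}\subseteq M_\chi$.
\end{lemma}

\begin{proof}
Put $M=M_\chi$ and choose $g$ by Lemma~\ref{few}. The numbers
\[
\dim\bigl[(L^{[ia]}+M)/M,\;g\bigr],\qquad i=0,1,\dots,n^2+1,
\]
do not increase and lie between $0$ and $n^2$. Two consecutive ones are equal, say for $K=L^{[ia]}$ and $Q=K^{[a]}$. Then $[K,g]$ lies in the subalgebra $Q+(M\cap K)$. The subalgebra generated by $[K,g]$ is an ideal of $K$, since it is normalized by the fixed points of $g$. By Lemma~\ref{quot}, the ideal $P=K^{[\eta]}$ lies in $Q+M$. Note that $Q=P^{[s+1]}$.

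We show by induction that $P\subseteq Q^{(j)}+M$ for all $j$. Suppose that $P=N+(M\cap P)$, where $N=Q^{(j)}$. Then $N_1=[N,N]+(M\cap N)$ is an ideal of $P$. The $P$-module $N/N_1$ is a $g$-invariant section of $L/M$. By Lemma~\ref{kill} it is annihilated by $C=P^{[s]}$.

Write two elements of $C$ as $x=v+y$ and $x'=v'+y'$, with $v,v'\in N$ and $y,y'\in M$. Then
\[
[x,x']=[y,y']+[x,v']+[v,x']-[v,v']\in M+N_1 .
\]
Thus $Q\subseteq[C,C]\subseteq M+Q^{(j+1)}$, which completes the induction. Since $Q$ is soluble, $L^{[u]}\subseteq P\subseteq M$.
\end{proof}

\medskip
\noindent{\it Proof of $(*)$.} Let $V^G=0$, let $E\subseteq L^{[u+s+1]}$ be an invariant ideal, and let $\chi$ be a point of $V$ on $[E,E]$. By Lemma~\ref{deep}, $E\subseteq K=L^{[u]}\subseteq M_\chi$, so Lemma~\ref{heis} applies.

By Lemma~\ref{ind}, $V_\chi$ has no $G_\chi$-fixed points. We may therefore apply Lemma~\ref{few} to the point $\psi$ of Lemma~\ref{heis}(3). This gives $1\neq g\in G_\chi$ with $\dim[E/X^\perp,g]\le n^2$. By parts 1) and 2) of Lemma~\ref{heis},
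\[
\dim[E/R,g]\le2n^2+2n\le4n^2 .
\]
Lemma~\ref{kill} shows that $C=K^{[s]}$ satisfies $[C,E]\subseteq R$. As $E\subseteq[C,C]$, Lemma~\ref{zero} gives $\chi=0$.

By Lemma~\ref{unif}, after $c$ is enlarged, $L^{[u+s+3]}$ annihilates every $(L,G)$-module without fixed points. Since $L$ is $k$-regular, it has a series of length $2k$ whose factors are central or have no fixed points. So $L^{[u+s+3]}$ is nilpotent of class at most $2k$, and we may take $h=u+s+4$. Finally, since $\eta\le n(h_0+1)$, $h_0\geq1$ and $n\ge2$,
\[
h+1\le(n^2+2)(2\eta+12n^2+3)+3\le n^8(h_0+1)\le2n^{8\ell}.
\]
This proves $(*)$. \qed

\medskip
It remains to deal with the fixed points of $L$. Here $L$ is an ordinary Lie algebra.

\begin{lemma}\label{simple}
Let $L$ be a soluble Lie algebra and let $Y$ be a simple $(L,G)$-module with $0<\dim Y^G<\infty$. Then $[L,L]Y=0$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is faithful. Suppose that $L$ is not abelian, and let $B=[E,E]$ be the last non-zero term of its derived series. Let $A$ be the unital commutative algebra generated by $B$ in $\operatorname{End}Y$, and let $v\in Y^G$ be a common eigenvector of $A^G$.

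The fixed points of $A/\operatorname{Ann}v$ are the scalars. So the nilradical of this algebra has no fixed points, and it is nilpotent by the Bergman--Isaacs theorem. The quotient by the nilradical is integral over $F$ and its maximal ideals form one $G$-orbit, so it is a finite product of copies of $F$. Hence $Av$ contains a common eigenvector of $B$. Let $\chi$ be the corresponding point.

By simplicity and Lemma~\ref{ind},
\[
Y^G\cong\bigl(S(L/M_\chi)\otimes Y_\chi\bigr)^{G_\chi}.
\]
The right-hand side is a torsion-free module over $S(L/M_\chi)^{G_\chi}$. As it is non-zero and finite-dimensional, $M_\chi=L$.

Take $x,y\in E$ and a finite-dimensional $G_\chi$-invariant subspace $E_1$ of $E$ containing them. Let $W$ be the unital algebra generated by $E_1$ in $\operatorname{End}Y_\chi$. Its associated graded algebra is a quotient of $S(E_1)$. By Noether's theorem, $W$ is a finitely generated right module over $W^{G_\chi}$. So $W\cdot Y_\chi^{G_\chi}$ is a non-zero finite-dimensional $W$-module. Taking traces on it gives $\chi([x,y])=0$. Thus $\chi=0$, and so $BY=0$, a contradiction.
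\end{proof}

\medskip
\noindent{\it Proof of Theorem \ref{th1}.} By (\ref{ser}), $L$ has a series of invariant ideals with at most $2m+1$ factors, each of which has no fixed points or is a simple $(L,G)$-module. By Lemma~\ref{simple}, the factors that have fixed points are annihilated by $[L,L]$. Hence $[L,L]$ is $(2m+1)$-regular. By $(*)$, we have $[L,L]^{[h]}=0$ for some $h<2n^{8\ell}$ and some $(m,n,d)$-bounded $c$. The series
\[
L\supseteq[L,L]\supseteq[L,L]^{[1]}\supseteq\dots\supseteq[L,L]^{[h]}=0
\]
has the required properties. \qed

\end{document}
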